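\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
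\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[A Torelli theorem for curves with moving cusps]{A Torelli theorem for curves\\ with moving cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generic fibre of a fibration by singular curves is a regular non-smooth curve over an imperfect field.
We prove that if such a curve is non-hyperelliptic and has sufficiently many cusps $y^s=x^q-t$ with independent residue fields, then it is determined by its Jacobian as an algebraic group.
No polarization, theta divisor or compactification is needed, and the Jacobian may be unipotent.
In odd characteristic we also treat ordinary cusps with arbitrary residue fields.
A geometrically rational curve with at least three such cusps, and no other singularities, shares its Jacobian with an explicitly bounded number of curves, and with no other curve if the monodromy of the cusps is large.
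An example shows that uniqueness can fail without these hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

In positive characteristic Bertini's theorem fails, and all the fibres of a fibration $T\to B$ between smooth varieties may be singular curves.
The generic fibre $C$ is then a regular curve over the imperfect field $K=k(B)$, whose non-smooth points, or \emph{singular primes}, are the moving singularities of the fibration.
In low genus such curves have been classified by normal forms.
This was done by Queen \cite{Que71} for quasi-elliptic curves, and by Hilario and St\"ohr \cite{HS23,HS24} for rational quartics in characteristic two, where it is also decided when two of the curves are isomorphic.

In this paper we address the isomorphism problem in arbitrary genus.
For smooth curves it is solved by Torelli's theorem, which recovers the curve from its Jacobian $J=\Pic^0_{C|K}$ together with the polarization.
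For non-smooth curves the Jacobian looks like a poor invariant.
If $C$ is geometrically rational then $J$ is unipotent, and over the algebraic closure $\ov K$ it often becomes the vector group $\mathbb G_a^g$, which only remembers the genus $g$.
We show that over $K$ itself the group $J$ can determine the curve, even without a polarization.

Throughout, a \emph{curve} over a field $K$ of characteristic $p>0$ is regular, proper and geometrically integral.
Its singular primes are always taken over the separable closure $K^s$, so that their residue fields are subfields of $\ov K$.
We call a singular prime $\pp$ a \emph{cusp of type $(s,q)$} if its completed local ring is that of the curve
\[ y^s=x^q-t \]
at the zero of $y$.
Here $q>1$ is a power of $p$, the integer $s\geq 2$ is prime to $p$, and $t\in K^s$ is not a $p$th power.
Such a prime has residue field $\ka(\pp)=K^s(t^{1/q})$ and geometric singularity degree $\de(\pp)=(s-1)(q-1)/2$.
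For instance, the moving triple point in \cite[Section~6]{HS23} is a cusp of type $(3,4)$.
We say that a cusp $\pp$ is \emph{independent} if $\ka(\pp)\cap\ka(\fq)=K^s$ for every other singular prime $\fq$.

\begin{thm}[see Theorem~\ref{main}]\label{A}
Let $C$ be a non-hyperelliptic curve of genus $g$ over $K$.
Let $\pp_1,\dots,\pp_r$ be independent cusps of $C$, where $r\geq1$, and put $\de=\max\de(\pp_i)$ and $\ga=g-\sum\de(\pp_i)$.
Assume that
\[ r\geq 8(\ga+3\de). \]
Then every curve over $K$ whose Jacobian is isomorphic to that of $C$, as an algebraic group over $K$, is isomorphic to $C$.
\end{thm}

No condition is placed on the second curve, and the remaining singular primes of $C$ may be of any kind.

For odd $p$ we call the cusps of type $(2,p)$ \emph{ordinary}.
Their singularity degree $(p-1)/2$ is the smallest one allowed by Tate's theorem \cite{Tat52}.
For these cusps we can dispense with independence.
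This matters for fibrations over a one-dimensional base, where all ordinary cusps have the same residue field.

\begin{thm}[see Theorem~\ref{count}, Corollary~\ref{galois} and Proposition~\ref{counter}]\label{B}
Let $p$ be odd, and let $C$ be a curve of geometric genus $\ov g$ over $K$ whose singular primes are $r$ ordinary cusps.
Assume that $\ov g=0$ and $r\geq3$, or that $r\geq 8\ov g+12(p-1)$.
\begin{enumerate}[\upshape (i)]
\item Let $r_1,\dots,r_m$ be the multiplicities with which the distinct residue fields of the cusps occur.
Up to isomorphism there are at most
\[ \prod_{\nu=1}^m \frac{|\GL_{r_\nu}(\FF_p)|}{(p-1)^{r_\nu}\,r_\nu!} \]
curves over $K$ with the same Jacobian as $C$.
In particular, $C$ is the only one if the residue fields are pairwise distinct.
\item If $[K:K^p]=p$, then the Galois group of $K$ acts on the cusps by signed permutations.
If this action is transitive on the cusps, preserves no partition of them into pairs, and contains a single sign change, then $C$ is determined by its Jacobian.
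\item If $p=5$ or $p\geq 11$, then over a suitable field there are two non-isomorphic curves of this kind, with $\ov g=0$ and $r=28$, whose Jacobians are isomorphic.
\end{enumerate}
\end{thm}

For geometrically rational curves with only ordinary cusps we show moreover that birational Jacobians are isomorphic as groups (see Proposition~\ref{birational}).
Within this class, the function field of the Jacobian therefore carries the same information as the group.

We do not obtain a Torelli theorem for every non-smooth curve.
The method needs several singular primes, so it does not apply to the quartics in \cite{HS23,HS24}, which have only one.
We do not claim that the numerical bounds are optimal.

Jacobians of regular curves were studied by Kambayashi, Miyanishi and Takeuchi \cite{KMT74}, and more recently by Achet \cite{Ach16}, Nagamachi and Takamatsu \cite{NT21}, and Overkamp \cite{Ove21}.
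Rigidity properties of morphisms into wound unipotent groups were found by Rosengarten \cite{Ros23}.
These works describe the groups, and we are not aware of an earlier result that recovers a non-smooth curve of genus $g\geq2$ from the group alone.
Torelli theorems for singular curves, such as the one of Caporaso and Viviani \cite{CV11}, use the compactified Jacobian and its theta divisor.
For smooth curves over an algebraically closed field, the counterpart of the finiteness in Theorem~\ref{B}~(i) is due to Narasimhan and Nori \cite{NN81}.
The example in (iii) adapts the method of Gassmann and Sunada, which Prasad \cite{Pra14} applied to Jacobians of smooth curves.

Our approach is as follows.
A homomorphism of Jacobians comes from a correspondence, which acts on principal parts by a $K$-linear map that commutes with $p$th powers.
A local argument with derivations shows that such maps are very rigid at a cusp.
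As a consequence, an isomorphism of Jacobians identifies the ambient spaces of the two canonical curves in such a way that suitable projections of the curves share many points.
This forces the curves to coincide.

The paper is organized as follows.
Section~\ref{s:local} contains the local argument, which we apply to Jacobians in Section~\ref{s:hom}.
In Section~\ref{s:canonical} we prove Theorem~\ref{A}, and in Section~\ref{s:ordinary} we treat ordinary cusps.
The last section provides fibrations that satisfy the hypotheses, in every positive characteristic, as well as the counterexample.

\section{Principal parts at a singular prime}\label{s:local}

In this section $K$ is separably closed and $t\in K\setminus K^p$ is fixed.
Let $F|K$ be the function field of a curve.
For a prime $\pp$ we denote by $\OO_\pp$ its valuation ring, by $v_\pp$ its valuation, and by $\wh\OO_\pp\subset\wh F_\pp$ the completions.
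For an algebraic extension $L|K$ we write $LF=L\otimes_KF$ and $L\OO_\pp=L\otimes_K\OO_\pp$, and we let $N_\pp(L)$ be the quotient of the normalization of $L\OO_\pp$ by $L\OO_\pp$.
Thus $\de(\pp)=\dim_{\ov K}N_\pp(\ov K)$.
This number is finite, and $\sum_\pp\de(\pp)=g-\ov g$; see \cite[Section~2]{HS22}.

We define
\[ s_t(\pp):=\max\big(\{1\}\cup\{v_\pp(x^p-t)\mid x\in\OO_\pp\}\big), \]
and we call $\pp$ \emph{$t$-singular} if $s_t(\pp)\geq2$.

\begin{lem}\label{order}
The number $s=s_t(\pp)$ is finite, and the following assertions hold.
\begin{enumerate}[\upshape (i)]
\item There is a derivation $D$ of $\wh F_\pp$ such that $Dt=1$ and $v_\pp(Df)\geq v_\pp(f)-s$ for all $f$.
\item If $s=1$ then $N_\pp(K(t^{1/q}))=0$ for every power $q$ of $p$.
If $s\geq 2$ then $t^{1/p}\in\ka(\pp)$ and $N_\pp(K(t^{1/p}))\neq0$, so that $\pp$ is singular.
\item If $v_\pp(x^p-t)$ is prime to $p$ for some $x\in\OO_\pp$, then it is equal to $s$, and
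\[ \dim_K N_\pp(K(t^{1/p}))=\tfrac12(p-1)(s-1)\deg(\pp). \]
\end{enumerate}
\end{lem}

\begin{proof}
Let $y$ be a local parameter.
For $x\in\OO_\pp$ put $n=v_\pp(x^p-t)$ and $\zeta=x-t^{1/p}$.
The ring $K(t^{1/p})\OO_\pp$ has the $\OO_\pp$-basis $1,\zeta,\dots,\zeta^{p-1}$.
Its normalization contains the elements $\zeta^j/y^{\lfloor jn/p\rfloor}$ for $0\leq j<p$, and these form a basis of the normalization if $p\nmid n$.
This gives the finiteness of $s$, the second part of (ii), and the formula in (iii).
The first part of (iii) holds because any two functions of the form $x^p-t$ differ by a $p$th power.

To prove (i) we write $\wh\OO_\pp=\ka(\pp)[[y]]$.
If $t\notin\ka(\pp)^p$, we take a derivation of $\ka(\pp)$ that does not kill $t$ and let $D_0$ be its coefficientwise extension.
Otherwise $x^p-t=uy^s$ for some $x$ and some unit $u$.
If $p\nmid s$ we take $D_0=y\,\partial/\partial y$.
If $p\mid s$ then $u(\pp)\notin\ka(\pp)^p$ by the maximality of $s$, and we let $D_0$ be the coefficientwise extension of a derivation that does not kill $u(\pp)$.
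In each case $D_0$ does not decrease valuations and $v_\pp(D_0t)\leq s$.
So $D=(D_0t)^{-1}D_0$ has the required properties.

If $s=1$ then this derivation preserves $\wh\OO_\pp$.
Extend it to $\wh\OO_\pp[X]$ by $DX=0$.
As $D(X^q-t)=-1$, the polynomial $X^q-t$ lies in the square of no maximal ideal.
Hence $\wh\OO_\pp[X]/(X^q-t)$ is regular, which completes the proof of (ii).
\end{proof}

Suppose that $s=s_t(\pp)\geq2$ is prime to $p$.
Since $\ka(\pp)$ is separably closed, Hensel's lemma provides a local parameter $y\in\wh\OO_\pp$ such that $y^s=x^p-t$ for some $x\in\OO_\pp$.
We call it \emph{normalized}.
In the same way one sees that $\pp$ is a cusp of type $(s,q)$ as soon as $\ka(\pp)=K(t^{1/q})$ and $v_\pp(x^q-t)=s$ for some $x$.
In that case $s_t(\pp)=s$, and over $L=\ka(\pp)$ we have
\begin{equation}\label{e:cusp}
 L\wh\OO_\pp=L[[z^s,z^q]],\qquad\text{where}\quad y=z^q,\quad x-t^{1/q}=z^s .
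\end{equation}

Let $\cP_\pp=F/\OO_\pp=\wh F_\pp/\wh\OO_\pp$ be the space of principal parts at $\pp$, and let $\cP_\pp^n$ be the subspace of those with pole order at most $n$.
Raising to the $p$th power is a well defined additive map on $\cP_\pp$.
The next proposition is the basis of the paper.

\begin{prop}\label{rigid}
Let $\pp$ and $\pp'$ be primes of two curves over $K$, with $s=s_t(\pp)\geq 2$ and $s'=s_t(\pp')$.
Let $T:\cP_\pp\to\cP_{\pp'}$ be a $K$-linear map that commutes with $p$th powers.
\begin{enumerate}[\upshape (i)]
\item For $0\leq n<s$, the elements of $T(\cP^n_\pp)$ have pole order at most $ns'/s$.
In particular, $T(\cP^1_\pp)=0$ if $s'<s$.
\item Assume that $s=s'$ is prime to $p$, and let $y$ and $y'$ be normalized parameters.
Then either $T(\cP^1_\pp)=0$, or $\ka(\pp)\subseteq\ka(\pp')$ and there is a constant $\la\in K^*$ such that
\[ T(a/y)=\la\, a/y'\quad\text{for all $a\in\ka(\pp)$}. \]
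If $s=2$ then $\la\in\FF_p$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $x\in\OO_\pp$ with $v_\pp(x^p-t)=s$, and a derivation $D$ at $\pp'$ as in Lemma~\ref{order}~(i).
For $0\leq n<s$ write
\[ pn=js+l,\qquad 0\leq l<s,\quad 0\leq j<p. \]
Let $b\in\wh F_\pp$ have pole order at most $n$, and let $g_i$ be a function that represents $T(bx^i)$.
By the two properties of $T$, the function
\[ G:=\sum_{i=0}^j\binom ji(-t)^{j-i}g_i^p \]
represents the image of $b^p(x^p-t)^j$, which has pole order at most $l$.
Since $D$ kills $p$th powers and $Dt=1$, we obtain
\begin{equation}\label{e:key}
 D^jG=(-1)^j\,j!\,g_0^p .
\end{equation}

(i) Let $m_n$ be the largest pole order in $T(\cP_\pp^n)$.
By \eqref{e:key} we have $pm_n\leq m_l+js'$.
Thus the numbers $e_n=m_n-ns'/s$ satisfy $pe_n\leq e_l$.
Their maximum $e$ satisfies $pe\leq e$, whence $e\leq0$.

(ii) We choose $x$ such that $y^s=x^p-t$, and we write $y'^s=x'^p-t$.
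By (i), for $0<n<s$ there is a $K$-linear map $\la_n:\ka(\pp)\to\ka(\pp')$ such that $T(ay^{-n})=\la_n(a)y'^{-n}$ up to poles of lower order.
We can take $D=-s^{-1}y'^{1-s}\,\partial/\partial y'$.
From $y'^{-l}=(x'^p-t)^jy'^{-pn}$ we get $D^j(y'^{-l})=(-1)^jj!\,y'^{-pn}$.
Note that $l>0$ if $n>0$.
Comparing leading coefficients in \eqref{e:key} for $b=ay^{-n}$, we find
\[ \la_l(a^p)=\la_n(a)^p. \]
By iteration, $\la_1(a^q)=\la_1(a)^q$ for every power $q$ of $p$ with $q\equiv1 \pmod s$.
In particular $\la:=\la_1(1)$ satisfies $\la^q=\la$.
Hence $\la\in K$, and $\la\in\FF_p$ if $s=2$.
For large $q$ we have $a^q\in K$, and so $\la_1(a)^q=a^q\la=(\la a)^q$.
Therefore $\la_1(a)=\la a$ in $\ov K$.
\end{proof}

\section{Homomorphisms of Jacobians}\label{s:hom}

We shall use the following facts on an integral projective Gorenstein curve $Y$ of arithmetic genus $h\geq2$ over an algebraically closed field; see \cite[Sections~2, 4 and~5]{KM09}.
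The dualizing sheaf $\omega_Y$ is globally generated.
If $Y$ is \emph{hyperelliptic}, that is, if it admits a morphism of degree two to $\PP^1$, then this morphism is unique up to automorphisms of $\PP^1$ and the canonical image is a rational normal curve.
Otherwise the canonical map embeds $Y$ as a projectively normal curve in $\PP^{h-1}$.
In the latter case the ideal sheaf is $4$-regular, because $H^1(Y,\omega_Y^2)=0$, and so $Y$ is cut out by quartics.
If $C$ is a curve over $K$ then $C\otimes_K\ov K$ is Gorenstein, and we call $C$ hyperelliptic if $C\otimes_K\ov K$ is.

Assume again that $K$ is separably closed.
Let $C$ and $C'$ be curves with function fields $F,F'$ and Jacobians $J,J'$.
The tangent space of $J$ at the origin is $H^1(C,\OO_C)$, which is the cokernel of the map
\[ F\longrightarrow\cP(C):=\bigoplus_\pp\cP_\pp . \]

\begin{lem}\label{corr}
The tangent map $d\varphi$ of every homomorphism $\varphi:J\to J'$ is induced by a $K$-linear map $T:\cP(C)\to\cP(C')$ that commutes with $p$th powers.
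\end{lem}

\begin{proof}
The smooth locus $C^0$ of $C$ has a dense set of rational points.
Fix one of them, say $Q_0$, and let $\iota:C^0\to J$ be the map $Q\mapsto[Q-Q_0]$.
As $C'$ has a rational point, the morphism $\varphi\circ\iota$ is given by a line bundle on the regular surface $C^0\times C'$, and hence by a divisor.
Let $E_a$ be the regular proper models of those components that dominate both factors, and let $n_a$ be their multiplicities.
The $E_a$ need not be geometrically reduced, but the projections $\pi_a:E_a\to C$ and $\pi_a':E_a\to C'$ are finite and flat.
For general rational points $Q,Q_1$ we have
\begin{equation}\label{e:corr}
 \varphi\iota(Q)-\varphi\iota(Q_1)=\sum_a n_a\,[\pi'_{a*}\pi_a^*(Q-Q_1)].
\end{equation}
The classes $[Q-Q_1]$ generate a dense subgroup of the smooth group $J$.
Therefore $\varphi=\sum n_a\Nm_{\pi_a'}\circ\,\pi_a^*$, and so $d\varphi=\sum n_a\Tr_{\pi'_a}\circ\,\pi_a^*$.

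The inclusions $F\subset K(E_a)$ and the traces $K(E_a)\to F'$ preserve integrality, so the same formula defines a $K$-linear map $T$ on principal parts.
It commutes with $p$th powers, since $\Tr(f^p)=\Tr(f)^p$ in every finite field extension.
\end{proof}

From now on let $\varphi$ be an isomorphism, and let $g\geq2$.
We choose maps $T$ and $T'$ for $\varphi$ and $\varphi^{-1}$ as in the lemma.
Proposition~\ref{rigid} applies to each of their components.

Since $\omega_C$ is globally generated, duality shows that $\cP^1_\pp$ has non-zero image in $H^1(C,\OO_C)$.
The same holds on $C'$, and hence
\begin{equation}\label{e:nonzero}
 T(\cP^1_\pp)\neq0\quad\text{and}\quad T'(\cP^1_{\pp'})\neq 0\qquad\text{for all primes $\pp$ and $\pp'$.}
\end{equation}

Let $L|K$ be algebraic.
The $L$-linear extensions of $T$ and $T'$ still commute with $p$th powers.
The subspace $\bigoplus N_\pp(L)$ of $L\otimes_K\cP(C)$ consists of the elements that are killed by an iterate of the $p$th power map.
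It injects into $L\otimes_KH^1(C,\OO_C)$, because a function in $LF$ without poles is constant.
It follows that $T$ restricts to an isomorphism
\begin{equation}\label{e:N}
 \bigoplus_\pp N_\pp(L)\overset\sim\longrightarrow\bigoplus_{\pp'}N_{\pp'}(L).
\end{equation}

Let $z$ be a local parameter at the prime of $\ov KF$ above $\pp$.
We denote by
\[ N_\pp\subseteq M_\pp\subseteq \ov K\otimes_KH^1(C,\OO_C) \]
the image of $N_\pp(\ov K)$, and the span of this image and the class of $z^{-1}$, respectively.
We say that $\varphi$ \emph{matches} $\pp$ with $\pp'$ if $d\varphi$ maps $N_\pp$ onto $N_{\pp'}$ and $M_\pp$ onto $M_{\pp'}$.
In that case $\de(\pp)=\de(\pp')$.

\begin{prop}\label{match}
The isomorphism $\varphi$ matches every independent cusp of $C$ with a singular prime of $C'$.
\end{prop}

\begin{proof}
Let $\pp$ be an independent cusp $y^s=x^q-t$, with residue field $L=K(t^{1/q})$.
By Lemma~\ref{order}~(ii) it is the only $t$-singular prime of $C$.
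Applying \eqref{e:nonzero} and Proposition~\ref{rigid}~(i) to $T'$, we see that $s_t(\fq')\leq s$ for every prime $\fq'$ of $C'$.

By \eqref{e:nonzero} there is a prime $\pp'$ at which $T(\cP^1_\pp)$ has a non-zero component.
Proposition~\ref{rigid} shows that $s_t(\pp')=s$, that $L\subseteq\ka(\pp')$, and that the component of $T(1/y)$ at $\pp'$ is $\la/y'$ with $\la\neq0$.
We now compare dimensions in \eqref{e:N} over $K(t^{1/p})$, using Lemma~\ref{order}.
We conclude that $\ka(\pp')=L$ and that $\pp'$ is the only $t$-singular prime of $C'$.
Thus $T(1/y)=\la/y'$, and $N_{\fq'}(L)=0$ for $\fq'\neq\pp'$.
By \eqref{e:N}, the map $T$ sends $N_\pp(L)$ onto $N_{\pp'}(L)$.

Let $z$ be as in \eqref{e:cusp}.
Then
\[ T(z^{-1})^q=T(1/y)=\la/y'. \]
The components of $T(z^{-1})$ at the primes $\fq'\neq\pp'$ lie in $N_{\fq'}(L)$, so they vanish.
The component at $\pp'$ is represented by a function $f\in LF'$ of value $-1/q$ under the extension of $v_{\pp'}$.
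Hence $\pp'$ is totally ramified in $LF'$, and $f$ has a simple pole at the prime above it.
This prime has residue field $L$, so it is rational and therefore smooth.
Consequently $N_{\pp'}(\ov K)=\ov K\otimes_LN_{\pp'}(L)$, and the pole of $f$ remains simple over $\ov K$.
So $\varphi$ matches $\pp$ with $\pp'$.
\end{proof}

\section{Canonical curves with many cusps}\label{s:canonical}

Now let $K$ be any field of characteristic $p$.
The canonical map of $C$ takes values in the projective space of lines in $H^1(C,\OO_C)$.
Hence an isomorphism $\varphi:J\to J'$ identifies the canonical spaces of $C$ and $C'$ over $K$.
The results of the previous section are applied after extending the base field to $K^s$.

\begin{prop}\label{recover}
Let $C$ be non-hyperelliptic, and assume that $\varphi$ matches $r\geq1$ distinct singular primes $\pp_i$ of $C$ with primes $\pp_i'$ of $C'$.
Put $\de=\max\de(\pp_i)$ and $\ga=g-\sum\de(\pp_i)$.
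If $r\geq8(\ga+3\de)$, then $C'$ is non-hyperelliptic and $d\varphi$ carries the canonical model of $C$ onto that of $C'$.
\end{prop}

\begin{proof}
Both assertions can be checked over $\ov K$, so we extend the two curves to $\ov K$.
The primes $\pp'_i$ are distinct, because the subspaces $N_{\pp_i}$ are non-zero and linearly independent.
By duality $d\varphi$ gives an isomorphism $\al\mapsto\al'$ from $\Omega=H^0(C,\omega_C)$ onto $H^0(C',\omega_{C'})$.
We regard the elements of these spaces as rational differentials, which pair with principal parts by residues.

For $S\subseteq\{1,\dots,r\}$ let $Y_S$ be the Gorenstein curve obtained by normalizing $C$ at the points $\pp_i$ with $i\notin S$.
For these $i$ let $P_i$ be the smooth point of $Y_S$ above $\pp_i$.
We define $Y_S'$ and $P'_i$ in the same way.
The space $\Omega_S=H^0(Y_S,\omega_{Y_S})$ is the annihilator of $\sum_{i\notin S}N_{\pp_i}$, so it corresponds to $H^0(Y'_S,\omega_{Y'_S})$.
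For $i\notin S$, an element of $\Omega_S$ vanishes at $P_i$ if and only if it annihilates $M_{\pp_i}$.
Therefore
\begin{equation}\label{e:vanish}
 \al(P_i)=0\iff\al'(P_i')=0\qquad(\al\in\Omega_S,\ i\notin S).
\end{equation}

We claim that $Y_S$ is non-hyperelliptic for some set $S$ with three elements.
The curve $Y_{\{1,2\}}$ has genus at least two, so it has at most one morphism of degree two to $\PP^1$, up to automorphisms of $\PP^1$.
If it has none we take $S=\{1,2,3\}$.
If it has one, then this morphism does not factor through $C$.
The factorization fails locally at some $\pp_i$, and we take $S=\{1,2,i\}$.

Write $Y=Y_S$ and $Y'=Y'_S$.
These curves have the same genus $h\leq\ga+3\de$.
Embed $Y$ canonically in $\PP^{h-1}$.
By \eqref{e:vanish}, the canonical map of $Y'$ sends $P_i'$ to $P_i$ for $i\notin S$.
A quartic form vanishing on $Y$ thus pulls back to a section of $\omega_{Y'}^4$ with at least $r-3>8h-8$ zeros, and this section must vanish.
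Hence the canonical image of $Y'$ is $Y$.
As $Y$ is not a rational normal curve, the canonical map is an isomorphism $Y'\to Y$.
We identify the two curves by means of it.
Then $P_i'=P_i$ for $i\notin S$, and after multiplying the map $\al\mapsto\al'$ by a constant we have $\al'=\al$ for all $\al\in\Omega_S$.

Next let $j\notin S$ and $\al\in\Omega_{S\cup\{j\}}$.
The conductors of $\pp_j$ and $\pp_j'$ have degree at most $2\de$, so $\al$ and $\al'$ are sections of $\omega_Y(2\de P_j)$.
For $i\notin S\cup\{j\}$ choose $\be\in\Omega_S$ such that $\al-\be$ vanishes at $P_i$.
By \eqref{e:vanish} the differential $\al'-\be$ also vanishes there.
Thus $\al-\al'$ has at least $r-4>2h-2+2\de$ zeros, and so $\al'=\al$.

The subspaces $\Omega_{S\cup\{j\}}$ span $\Omega$, again because the $N_{\pp_i}$ are linearly independent.
Hence $\al'=\al$ for all $\al\in\Omega$, and $C$ and $C'$ have the same canonical image.
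This image is isomorphic to $C$, so it is not a rational normal curve and $C'$ is non-hyperelliptic.
\end{proof}

Propositions~\ref{match} and~\ref{recover} together give our first main result.

\begin{thm}\label{main}
Let $C$ be a non-hyperelliptic curve over $K$ with $r\geq1$ independent cusps $\pp_1,\dots,\pp_r$.
Assume that $r\geq8(\ga+3\de)$, where $\de=\max\de(\pp_i)$ and $\ga=g-\sum\de(\pp_i)$.
Let $C'$ be any curve over $K$, and let $\varphi:J\to J'$ be an isomorphism of algebraic groups over $K$.
Then the induced isomorphism of canonical spaces restricts to a $K$-isomorphism $C\to C'$.
\end{thm}

\section{Ordinary cusps}\label{s:ordinary}

In this section $p$ is odd and the singular primes of $C$ are ordinary cusps $\pp_1,\dots,\pp_r$.
For each field $L$ that occurs as the residue field of a cusp we fix $t\in K^s$ such that $L=K^s(t^{1/p})$.

Let $\pp$ be an ordinary cusp with residue field $L$, and let $x\in\OO_\pp$ lift $t^{1/p}$.
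The maximal ideal of $L\wh\OO_\pp=L[[z^2,z^p]]$ is generated by $x-t^{1/p}$ and a local parameter at $\pp$, so $v_\pp(x^p-t)=2$.
Hence the same $t$ serves for all ordinary cusps with residue field $L$.
Thus at $\pp_i$ we have
\[ y_i^2=x_i^p-t,\qquad y_i=z_i^p,\qquad x_i-t^{1/p}=z_i^2 . \]
The space $\ov K\otimes\cP^1_{\pp_i}$ has the basis
\[ z_i^{2n-p}=(x_i-t^{1/p})^n/y_i\qquad(0\leq n<p), \]
which is determined by $t$ up to a common sign.
It contains $z_i^{-1}$, as well as the basis $z_i,z_i^3,\dots,z_i^{p-2}$ of $N_{\pp_i}(\ov K)$.
In particular, the classes $[z_i]$ in $\ov K\otimes H^1(C,\OO_C)$ are linearly independent.

\begin{prop}\label{matrix}
Let $g\geq2$, let $C'$ be any curve, and let $\varphi:J\to J'$ be an isomorphism.
Then the singular primes of $C'$ are $r$ ordinary cusps $\pp_i'$, with the same residue fields as the $\pp_i$.
Moreover, there is a matrix $(\la_{ij})\in\GL_r(\FF_p)$ such that $\la_{ij}=0$ unless $\ka(\pp'_i)=\ka(\pp_j)$, and
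\begin{equation}\label{e:matrix}
 d\varphi\,[z_j^l]=\sum_i\la_{ij}\,[z_i'^{\,l}]\qquad\text{for all odd $l$ with $-p\leq l\leq p-2$.}
\end{equation}
\end{prop}

\begin{proof}
Let $L$ and $t$ be as above.
The $t$-singular primes of $C$ are the cusps with residue field $L$.
Let $\pp'$ be a $t$-singular prime of $C'$.
Applying \eqref{e:nonzero} and Proposition~\ref{rigid} to $T'$, we get $s_t(\pp')=2$ and $\ka(\pp')\subseteq L$.
So $\pp'$ is an ordinary cusp with residue field $L$.
By \eqref{e:N} over $L$, the two curves have the same number of such cusps.
By \eqref{e:N} over $\ov K$, the curve $C'$ has no further singular primes.
Formula \eqref{e:matrix} now follows from Proposition~\ref{rigid} applied to $T$, and the case $l=1$ shows that the matrix is invertible.
\end{proof}

\begin{prop}\label{monomial}
Assume that $\ov g=0$ and $r\geq3$, or that $r\geq8\ov g+12(p-1)$.
If the matrix $(\la_{ij})$ is monomial, then $C$ and $C'$ are isomorphic over $K$.
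\end{prop}

\begin{proof}
We work over $\ov K$.
Both curves are non-hyperelliptic, since a morphism of degree two to $\PP^1$ would ramify at $r>2\ov g+2$ points of the normalization.
So it suffices to show that $d\varphi$ identifies their canonical models.
We may assume that the matrix is diagonal, with entries $\eps_i$.
Then $\varphi$ matches $\pp_i$ with $\pp_i'$, and Proposition~\ref{recover} settles the case $r\geq8\ov g+12(p-1)$.

Let $\ov g=0$ and $r\geq 3$.
We use the notation $\al\mapsto\al'$ and $P_i,P'_i$ from the proof of that proposition, and we expand $\al=\sum_n\al_{i,n}z_i^n\,dz_i$ and $\al'=\sum_n\al'_{i,n}z_i'^{\,n}\,dz'_i$.
The negative exponents that occur are even and at least $1-p$.
The dual form of \eqref{e:matrix} is
\begin{equation}\label{e:even}
 \al_{i,n}=\eps_i\,\al'_{i,n}\qquad\text{for all even $n$ with $|n|\leq p-1$.}
\end{equation}
We are free to multiply the map $\al\mapsto\al'$ by a constant, which rescales all the $\eps_i$.
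We may also replace $z'_i$ by $-z_i'$, which changes the sign of $\eps_i$.

We first recover the positions of the cusps.
Let $w$ be a coordinate on the normalization $\PP^1$ of $C$, with finite values $w_i$ at the points $P_i$.
Put
\[ \mu_i=\frac{dw}{dz_i}(P_i),\qquad \al_j=\frac{\mu_j\,dw}{(w-w_j)^2},\qquad B_{ij}=\frac{\mu_i\mu_j}{(w_i-w_j)^2}\quad(i\neq j). \]
Define $w'$, $w'_i$, $\mu'_i$ and $B'_{ij}$ likewise for $C'$.
The differential $\al_j$ has principal part $z_j^{-2}dz_j$ at $P_j$, and constant term $B_{ij}$ at $P_i$.
By \eqref{e:even} for $n<0$ we have $\al_j'=\eps_j^{-1}\mu_j'\,dw'/(w'-w'_j)^2$.
The case $n=0$ then gives $B_{ij}=\eps_i\eps_j^{-1}B'_{ij}$.
As $B$ and $B'$ are symmetric, we get $\eps_i^2=\eps_j^2$.
So we can normalize $\eps_i=1$ for all $i$, and then $B_{ij}=B'_{ij}$.

If $\rho$ is the cross-ratio of four of the points $P_i$, then $\rho^2$ and $(1-\rho)^2$ are quotients of products of the $B_{ij}$.
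They determine $\rho$, since $p$ is odd.
Hence we can identify the two normalizations in such a way that $P'_i=P_i$, and take $w'=w$.
Then $\mu_i\mu_j=\mu_i'\mu_j'$ for $i\neq j$.
As $r\geq3$, this means that $\mu_i'=\pm\mu_i$ with a common sign.
If the sign is negative, we change the signs of all the $z_i'$ and of the map $\al\mapsto\al'$.
We have thus arranged that $\mu_i'=\mu_i$ and $\al_j'=\al_j$.

Next we claim that $z_i'\equiv z_i \pmod{z_i^{p-1}}$.
Suppose on the contrary that
\[ z_i'=z_i+cz_i^n+\cdots,\qquad c\neq0,\quad 2\leq n\leq p-2. \]
Then $z_i'^{\,l}dz_i'=(z_i^l+(l+n)c\,z_i^{l+n-1}+\cdots)\,dz_i$.
Let $l=0$ if $n$ is odd, and $l=1$ if $n$ is even.
For two indices $j\neq j'$ different from $i$, the function $\al_j/\al_{j'}$ has non-zero derivative at $P_i$.
So some linear combination $\al$ of $\al_j$ and $\al_{j'}$ has order exactly $l$ at $P_i$.
Since $\al'=\al$, we obtain
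\[ \al_{i,l+n-1}=\al'_{i,l+n-1}+(l+n)\,c\,\al'_{i,l}. \]
Here $l+n$ is odd and at most $p-2$, which contradicts \eqref{e:even}.
This proves the claim.

Finally, let $\al\in H^0(C,\omega_C)$ have a pole at only one point $P_j$.
By \eqref{e:even} and the claim, $\al-\al'$ has at most a simple pole at $P_j$ and no other pole.
Such a differential on $\PP^1$ is zero.
These differentials $\al$ span $H^0(C,\omega_C)$, so the canonical models coincide.
\end{proof}

The matrix $(B_{ij})$ has the same shape as the one in Poincar\'e's asymptotic relations for the periods of smooth curves (see \cite[Chapter~III]{Fay73}).

By a \emph{frame} of a vector space we mean an unordered decomposition into a direct sum of lines.
For each residue field $L$, let $\Lambda_L$ be the $\FF_p$-span of the classes $[z_i]$ with $\ka(\pp_i)=L$.

\begin{thm}\label{count}
Assume that $\ov g=0$ and $r\geq3$, or that $r\geq8\ov g+12(p-1)$.
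Each pair $(C',\varphi)$, consisting of a curve and an isomorphism $\varphi:J\to J'$ over $K$, determines a frame in each space $\Lambda_L$.
These frames determine $C'$ up to $K$-isomorphism.
In particular, at most
\[ \prod_L\frac{|\GL_{r_L}(\FF_p)|}{(p-1)^{r_L}\,r_L!},\qquad\text{where $r_L=\dim\Lambda_L$,} \]
isomorphism classes of curves over $K$ have Jacobian isomorphic to $J$.
\end{thm}

\begin{proof}
By Proposition~\ref{matrix}, the lines spanned by the vectors $d\varphi^{-1}[z_i']$ form frames of the spaces $\Lambda_L$.
The curve $C'$ satisfies the same hypotheses as $C$.
If $(C',\varphi)$ and $(C'',\psi)$ give the same frames, then $\psi\varphi^{-1}$ has a monomial matrix, and so $C'\cong C''$ by Proposition~\ref{monomial}.
The displayed product counts the possible frames.
\end{proof}

Suppose that $[K:K^p]=p$.
Then there is only one field $L$, and we can take $t\in K$.
The group $\operatorname{Gal}(K^s|K)=\operatorname{Aut}(\ov K|K)$ permutes the vectors $\pm[z_i]$.
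We call the resulting group of signed permutations the \emph{monodromy group} of the cusps.

\begin{cor}\label{galois}
In the situation of Theorem~\ref{count}, let $[K:K^p]=p$.
Assume that the monodromy group is transitive on the cusps, preserves no partition of them into pairs, and contains a single sign change.
Then every curve over $K$ with Jacobian isomorphic to $J$ is isomorphic to $C$.
\end{cor}

\begin{proof}
The frame of a pair $(C',\varphi)$ is invariant under the monodromy group.
So it is enough to show that the only invariant frame is the one spanned by the $[z_i]$.
By transitivity the group contains, for each $i$, the reflection $\sigma_i$ that changes the sign of $[z_i]$ alone.
Since $\sigma_i-1$ has rank one, there are two possibilities for its action on an invariant frame.
Either it fixes every line, and then $[z_i]$ spans one of them, or it exchanges exactly two lines, whose sum contains $[z_i]$.

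If the first case occurs for one $i$, then it occurs for all $i$ and we are done.
Otherwise the $\sigma_i$ act as commuting transpositions, which are pairwise equal or disjoint.
There are at most $r/2$ of them, and each belongs to at most two indices $i$.
So each belongs to exactly two indices.
This gives an invariant partition of the cusps into pairs, contrary to the hypothesis.
\end{proof}

In the geometrically rational case the group law is determined by the function field of the Jacobian.

\begin{prop}\label{birational}
Let $C$ and $C'$ be geometrically rational curves whose singular primes are ordinary cusps.
Then every rational map $J\dashrightarrow J'$ is a homomorphism followed by a translation.
In particular, if $J$ and $J'$ are birational over $K$, then they are isomorphic as algebraic groups.
\end{prop}

\begin{proof}
We may assume that $K$ is separably closed.
Let $V\subset F'$ be the space of functions with at most simple poles at the cusps and no other poles.
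For $\eta\in\ov K\otimes V$ and a divisor $\sum n_QQ$ of degree zero on the smooth locus of $C'\otimes\ov K$, put $\chi_\eta=\sum n_Q\,\eta(Q)$.
On the normalization this divisor is the divisor of a function $f$, and
\[ \chi_\eta=-\sum_i\Res_{P'_i}(\eta\,df/f). \]
Write $z=z_i'$ and $R_i=\ov K[[z^2,z^p]]$.
If $f\in R_i^*$, then $\eta\,df/f\in z^{1-p}R_i\,dz$ has no residue.
So $\chi_\eta$ is a homomorphism on $J'(\ov K)$.
If the class of the divisor is non-zero, then for some $i$ we have $f\in(1+cz^l+\cdots)R_i^*$, with $c\neq0$ and $l<p$ odd.
A function $\eta$ on the normalization whose only principal part is $z^{-l}$ at $P_i'$ lies in $\ov K\otimes V$, and it gives $\chi_\eta=-lc\neq0$.
Thus the $\chi_\eta$ separate the points of $J'$.

We claim that there are only finitely many morphisms $h:C^0\to J'$ with $h(Q_0)=0$.
As in \eqref{e:corr}, such a morphism is given by a correspondence.
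For $\eta\in V$, the function $\chi_\eta\circ h$ agrees up to a constant with $\sum n_a\Tr_{\pi_a}\pi_a'^*\eta$.
So $h$ is determined by the restriction of the map $\sum n_a\Tr_{\pi_a}\pi_a'^*$ to $\bigoplus\cP^1_{\pp_i'}$.
By Proposition~\ref{rigid} this restriction is given by a matrix over $\FF_p$, which proves the claim.

Now let $\psi:J\dashrightarrow J'$ be a rational map.
It is a morphism, because line bundles on open subsets of the regular scheme $J\times C'$ extend (compare \cite[Section~2.6]{Ove21}).
We may assume that $\psi(0)=0$.
For $a\in J(K)$, the morphisms $Q\mapsto\psi(a+\iota(Q))-\psi(a)$ lie in a finite set.
Since $J$ is irreducible and $J(K)$ is dense, they do not depend on $a$.
Thus $\psi(a+\iota(Q))=\psi(a)+\psi(\iota(Q))$.
As the points $\iota(Q)$ generate a dense subgroup, $\psi$ is a homomorphism.
\end{proof}

\section{Fibrations with moving cusps}\label{s:examples}

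Let $k$ be an algebraically closed field of characteristic $p$.
Each curve in this section has a function field of the form
\[ F=K(X)(w),\qquad w^p=f, \]
where $X$ is a smooth projective curve over $k$ and $f\in K(X)$ is a separating function whose poles have order prime to $p$.
The geometric genus of $F$ is the genus of $X$.
The primes above the poles of $f$ will be rational, so the singular primes lie above the zeros of $df$.
If $p$ is odd and $b$ is a simple zero of $df$ over $\ov K$, then $b$ is defined over $K^s$.
If moreover $t=f(b)$ is not a $p$th power in $K^s$, then the prime above $b$ is an ordinary cusp with residue field $K^s(t^{1/p})$.
Two such fields coincide if and only if the differentials $dt\in\Omega_{K^s|k}$ are proportional.

We begin with the generic inseparable covers of a fixed curve.

\begin{prop}
Let $p$ be odd, let $X$ have genus $\ov g$, and let $E$ be a reduced divisor of degree $n$ on $X$.
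Assume that $n\geq3$ if $\ov g=0$, and that $n\geq3\ov g+6p$ otherwise.
Let $f=\sum a_jg_j$, where the $g_j$ form a basis of $H^0(X,\OO(E))$ and the $a_j$ are indeterminates.
Then the curve $w^p=f$ over $K=k(\{a_j\})$ is determined by its Jacobian.
\end{prop}

\begin{proof}
The function $f$ has simple poles along $E$.
As $n\geq2\ov g+2$, the system $|E|$ separates $2$-jets.
Hence $df$ has $r=2\ov g-2+2n$ simple zeros $b_i$.
The values $t_i=f(b_i)$ satisfy $dt_i=\sum_jg_j(b_i)\,da_j$.
These differentials are non-zero and pairwise non-proportional, because $E$ is very ample.
So Theorem~\ref{count} applies with all $r_L=1$.
\end{proof}

In characteristic two, Theorem~\ref{main} applies to the following curves.
Let $X$ be the elliptic curve $v^2+v=u^3$.
Let $A\in k[u]$ have degree $n\geq15$, with $uA$ squarefree, and let $g_1,\dots,g_n$ be a basis of $H^0(X,\OO(n\infty))$.
Over $K=k(a_1,\dots,a_n)$ take
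\[ f=vA^2+\sum_j a_jg_j^4 . \]
The only pole of $f$ has order $4n+3$, and $df=(uA)^2du$ has $r=2n+2$ double zeros $b_i$.
In a local parameter $y$ at $b_i$ we have $f=t_i+c^2y^2+c'y^3+\cdots$, with $c\in k$ and $c'\in k^*$.
The differentials $dt_i=\sum_jg_j(b_i)^4\,da_j$ are non-zero and pairwise non-proportional.
Taking $x=w+cy$, we see that the singular primes are $r\geq32$ independent cusps of type $(3,2)$.
Thus $\ga=\de=1$.
The curve is non-hyperelliptic, since a morphism of degree two from an elliptic curve to $\PP^1$ ramifies at no more than four points.

Next we consider pencils on rational surfaces.

\begin{prop}
Let $p$ be odd, and let $r\geq3$ be an odd integer with $p\nmid r+1$.
Let $h\in k[u]$ be a polynomial of degree $r+1$ whose derivative has $r$ distinct roots, one of which is $0$.
Then the curve $w^p=h(u)+tu$ over $K=k(t)$ is determined by its Jacobian.
\end{prop}

\begin{proof}
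The polynomial $h'(u)+t$ is irreducible and separable, so its roots $u_i$ are permuted transitively by the Galois group.
The values $t_i=h(u_i)+tu_i$ satisfy $dt_i=u_i\,dt$.
Hence the singular primes are $r$ ordinary cusps.
Write $t=\sum_n c_n^pt_i^n$ with $c_n\in K^s$, and put $x_i=\sum_n c_nw^n$.
Up to terms of higher order we have
\[ y_i^2=x_i^p-t=\frac{dt}{dt_i}\,(w^p-t_i)=\frac{h''(u_i)}{2u_i}\,(u-u_i)^2 . \]
All the $u_i$ lie in $k[[t]]$, and the $h''(u_i)$ are units there.
One of the $u_i$ is a local parameter of $k[[t]]$, while the others are units.
So the inertia group at $t=0$ acts through a single sign change.
As $r$ is odd, Corollary~\ref{galois} applies.
\end{proof}

Finally we show that some hypothesis on the residue fields or on the monodromy is necessary.

\begin{prop}\label{counter}
Let $p=5$ or $p\geq11$, and let $K$ be the separable closure of a rational function field $k(a,b,c,e)$.
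There are two non-isomorphic geometrically rational curves over $K$, each with $28$ ordinary cusps and no other singular primes, whose Jacobians are isomorphic.
\end{prop}

\begin{proof}
The group $G=\GL_3(\FF_2)$ has order $168$, which is prime to $p$.
It is generated by elements of orders $2$, $3$ and $7$ with product $1$.
By \cite[XIII, Corollaire~2.12]{SGA1} there is a Galois cover of $\PP^1_k$ with group $G$, branched over $0,1,\infty$ with these ramification indices.
Let $H_1$ and $H_2$ be the stabilizers of a point and of a line in $\PP^2(\FF_2)$.
They are not conjugate.
On both sets $G/H_i$ the three generators have cycle types $(2,2,1,1,1)$, $(3,3,1)$ and $(7)$.
So the quotients by $H_1$ and $H_2$ have genus zero, and they give two non-isomorphic covers $f_1,f_2:\PP^1\to\PP^1$ of degree $7$.

The function
\[ h(u)=\frac au+\frac b{u-1}+cu+e \]
has four simple critical points $u_j$.
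The differentials of the critical values are
\[ u_j^{-1}\,da+(u_j-1)^{-1}\,db+u_j\,dc+de , \]
and these are pairwise non-proportional.
Let $C_i$ be the curve $w^p=h(f_i(x))$.
Its singular primes are $28$ ordinary cusps.
Two of them have the same residue field if and only if they lie above the same $u_j$.

An isomorphism $C_1\to C_2$ preserves residue fields and the subfields $K\cdot K(C_i)^p=K(x)$.
So it induces an automorphism $\mu$ of $\PP^1$ that maps $f_1^{-1}(u_j)$ onto $f_2^{-1}(u_j)$ for each $j$.
A rational function is determined by its fibres over three values, and hence $f_1=f_2\circ\mu$.
This is impossible, since $H_1$ and $H_2$ are not conjugate.

On the other hand, $C_1$ and $C_2$ are the quotients by $H_1$ and $H_2$ of a $G$-cover of the curve $w^p=h(u)$.
Thus $G$-linear maps between the modules $\ZZ[G/H_i]$ define correspondences, and hence homomorphisms between the Jacobians $J_1$ and $J_2$, compatibly with composition.
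The incidence matrix of points and lines in $\PP^2(\FF_2)$ is such a map, and its determinant is $\pm24$.
This matrix and its adjugate give homomorphisms $J_1\to J_2$ and $J_2\to J_1$ whose composites are multiplication by $\pm24$.
As the groups $J_i$ are unipotent and $p\nmid24$, both homomorphisms are isomorphisms.
\end{proof}

\begin{thebibliography}{KMT74}

\bibitem[Ach16]{Ach16} R.~Achet, \emph{Picard group of the forms of the affine line and of the additive group}, arXiv:1610.02240.

\bibitem[CV11]{CV11} L.~Caporaso and F.~Viviani, \emph{Torelli theorem for stable curves}, J. Eur. Math. Soc. \textbf{13} (2011); arXiv:0904.4039.

\bibitem[Fay73]{Fay73} J.~D.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem[HS22]{HS22} C.~Hilario and K.-O.~St\"ohr, \emph{On regular but non-smooth integral curves}, arXiv:2211.16962.

\bibitem[HS23]{HS23} C.~Hilario and K.-O.~St\"ohr, \emph{Fibrations by plane quartic curves with a canonical moving singularity}, arXiv preprint (2023), version of February 2025.

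\bibitem[HS24]{HS24} C.~Hilario and K.-O.~St\"ohr, \emph{Fibrations by plane projective rational quartic curves in characteristic two}, arXiv:2409.05464.

\bibitem[KMT74]{KMT74} T.~Kambayashi, M.~Miyanishi and M.~Takeuchi, \emph{Unipotent algebraic groups}, Lecture Notes in Math. 414, Springer, 1974.

\bibitem[KM09]{KM09} S.~L.~Kleiman and R.~V.~Martins, \emph{The canonical model of a singular curve}, Geom. Dedicata \textbf{139} (2009); arXiv:0803.3337.

\bibitem[NT21]{NT21} I.~Nagamachi and T.~Takamatsu, \emph{On behavior of conductors, Picard schemes, and Jacobian numbers of varieties over imperfect fields}, arXiv:2110.03917.

\bibitem[NN81]{NN81} M.~S.~Narasimhan and M.~V.~Nori, \emph{Polarisations on an abelian variety}, Proc. Indian Acad. Sci. Math. Sci. \textbf{90} (1981), 125--128.

\bibitem[Ove21]{Ove21} O.~Overkamp, \emph{On Jacobians of geometrically reduced curves and their N\'eron models}, arXiv:2110.00545.

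\bibitem[Pra14]{Pra14} D.~Prasad, \emph{A refined notion of arithmetically equivalent number fields, and curves with isomorphic Jacobians}, arXiv:1409.3173.

\bibitem[Que71]{Que71} C.~S.~Queen, \emph{Non-conservative function fields of genus one. I}, Arch. Math. \textbf{22} (1971), 612--623.

\bibitem[Ros23]{Ros23} Z.~Rosengarten, \emph{Rigidity and unirational groups}, arXiv:2307.04649.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Tat52]{Tat52} J.~Tate, \emph{Genus change in inseparable extensions of function fields}, Proc. Amer. Math. Soc. \textbf{3} (1952), 400--406.

\end{thebibliography}

\end{document}
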